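\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\micc}{MIC_{cond}}
\newcommand{\etalchar}[1]{$^{#1}$}

\title{A Short Proof of the Multi-pass Lower Bounds\\ for the Coin and Needle Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Garg, Li, Wang, Woodruff and Zhang (STOC 2024) proved two lower bounds for
$k$-pass streaming algorithms with $s$ bits of memory. We derive both from one elementary
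lemma.
\begin{enumerate}
\item Computing the majority of $n$ uniform bits with probability $0.99$ requires
$ks\ge\frac1{36}\ln n$. The original proof simulates the algorithm in a single pass and then
invokes the one-pass bound of Braverman, Garg and Woodruff (FOCS 2020). Our proof needs neither
step, so it also reproves the one-pass bound.
\item Detecting a needle of frequency $p$ among $n$ samples with advantage $\delta$ requires
$ksp^2n\ge\delta^2/4$. The original proof rests on the information complexity of multiparty
AND. We use a one-variable convexity inequality instead, which also removes the assumption
that the domain is larger than the stream.
\end{enumerate}
From information theory we need only the chain rule, data processing and Pinsker's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A streaming algorithm that reads independent samples once has no information about the samples
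still to come. This fails from the second pass on, which makes multi-pass lower bounds for
stochastic streams harder to prove. Braverman, Garg, Li, Wang, Woodruff and Zhang
\cite{BGLWWZ24} overcame the difficulty with a multi-pass measure of information complexity,
and applied it to the following two problems.

\paragraph{Coin Problem.}
The stream $X_1,\dots,X_n$ is uniform on $\{-1,1\}^n$, and the algorithm must output the sign of
$S=\sum_iX_i$. (Either answer is accepted if $S=0$.) A counter does this with $O(\log n)$ bits.
Braverman, Garg and Woodruff \cite{BGW20} showed that one pass requires $\Omega(\log n)$ bits,
and \cite{BGLWWZ24} obtained $\Omega((\log n)/k)$ for $k$ passes by a reduction to that result.
Diddapur and Sawettamalya \cite{DS26} recently gave a simpler argument through two-party
communication, but it yields only $\Omega(\log\log n)$ for one pass.

\paragraph{Needle Problem.}
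The algorithm must tell apart two distributions on $[t]^n$:
\begin{itemize}
\item $\D_0$ is the uniform distribution.
\item $\D_1$ is obtained from $\D_0$ by choosing a uniform $\alpha\in[t]$, the \emph{needle}, and
overwriting each item by $\alpha$ independently with probability $p$.
\end{itemize}
Its \emph{advantage} is the absolute difference between its acceptance probabilities on $\D_0$
and $\D_1$. Lovett and Zhang \cite{LZ23} proved $ksp^2n\log n=\Omega(1)$ for $t=\Omega(n^2)$.
This was improved in \cite{BGLWWZ24} to $ksp^2n=\Omega(1)$ for $t\ge100n$, using the lower bound
of Gronemeier \cite{Gro09} and Jayram \cite{Jay09} for multiparty AND. Later work
\cite{LWZ25,GHPS26,KJ26} treats other learning and testing problems by combining multi-pass
information complexity with lower bounds for communication protocols.

\subsection{Our Contributions}

We prove both lower bounds directly, without building any auxiliary algorithm or protocol.
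Consider a deterministic $k$-pass algorithm, and let $C_j$ be the $k$-tuple of its memory states
after item $j$, one state for each pass. For $1\le i\le j\le n$ define the \emph{weight}
\[
w(i,j):=\I(X_i;C_j\mid X_{<i},X_{>j}).
\]
Given $A\subseteq[n]$, cut the stream just before each element of $A$. The \emph{transcript}
\[
T_A:=\bigl(C_0,\ (C_{i-1})_{i\in A},\ C_n\bigr)
\]
records the states at the cuts and at the two ends. In particular it determines the output. For
$i\in A$, let $[i,e_A(i)]$ be the piece that starts at $i$. Thus $e_A(i)+1$ is the next element
of $A$ if there is one, and $e_A(i)=n$ otherwise. All that we use about streaming algorithms is
the following lemma.

\begin{lemma}\label{lem:key}
Let a deterministic $k$-pass algorithm with $s$ bits of memory run on independent items
$X_1,\dots,X_n$, and let $A\subseteq[n]$.
\begin{enumerate}
\item[(a)] For every $j\in[n]$, we have $\sum_{i=1}^j w(i,j)\le ks$.
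\item[(b)] Conditioned on $T_A$, the items $(X_i)_{i\in A}$ are mutually independent.
\item[(c)] For every $i\in A$, we have $\I(X_i;T_A)\le w(i,e_A(i))$.
\end{enumerate}
\end{lemma}

\subsubsection{The Coin Problem}

For an algorithm with output $O$, write $V:=\E\bigl[\E[S\mid O]^2\bigr]$. This is the amount by
which seeing $O$ reduces the variance of $S$, on average. Our first theorem contains
\cite[Theorem 1.2]{BGLWWZ24}.

\begin{theorem}[Coin Problem]\label{thm:coin}
Let $n\ge2$. Every randomized $k$-pass algorithm with $s$ bits of memory satisfies
$V\le 4ksn/\ln n$. If it outputs the majority with probability at least $0.99$, then
$s\ge\frac{\ln n}{36k}$.
\end{theorem}

The same argument gives the information-cost form of this bound
\cite[Theorem 4.2]{BGLWWZ24}, and a direct sum theorem for many coins. Both are stated in
Section~\ref{sec:ext}.

\subsubsection{The Needle Problem}

Our second theorem contains \cite[Theorem 1.9]{BGLWWZ24}, which assumes $n\le t/100$ and an
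advantage close to $1$.

\begin{theorem}[Needle Problem]\label{thm:needle}
Let $n,t\ge1$ and $p\in[0,1]$. If a randomized $k$-pass algorithm with $s$ bits of memory
distinguishes $\D_0$ from $\D_1$ with advantage $\delta$, then $ksp^2n\ge\delta^2/4$.
\end{theorem}

We do not revisit the algorithms of \cite{BGLWWZ24}, or its reductions from these bounds to other
streaming problems.

\subsection{Technical Overview}

The measure of \cite{BGLWWZ24} treats the passes one at a time and conditions on carefully chosen
memory states. Our weights treat all passes at once and condition on the \emph{input} outside an
interval. Comparing them with the memory then takes one use of the chain rule. By
Lemma~\ref{lem:key}(a), the total weight is at most $ksn$, and each theorem comes from showing
that a successful algorithm needs more.

\paragraph{Coin problem.}
Let $A$ be a residue class modulo $r$. The bits in $A$ are independent both before and after
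conditioning on $T_A$, so the variance of their sum drops by exactly the sum of the individual
drops. Each individual drop is at most twice a weight. Adding up the $r$ classes shows that
intervals of length $r$ carry weight about $V/r$ or more. Summing over $r$ gives $V\ln n$.

\paragraph{Needle problem.}
Let $A$ be a random set of density $2p$, and plant the needle at each position of $A$ with
probability $1/2$. The likelihood ratio of $T_A$ is a product over $i\in A$, so the divergence
between the two cases is a sum. On average over the needle, each term is at most a weight. A given
interval in the interior of the stream is a piece with probability at most $4p^2$, so the total
weight is about $\delta^2/p^2$ or more.

\paragraph{Relation to earlier proofs.}
Several ingredients are borrowed. Charging information to pairs consisting of an item and a later
state, measuring progress by variance, and collecting information from every scale all come from
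\cite{BGW20}; see also \cite{BZ25}. The tuples $C_j$ are crossing sequences \cite{Hen65}.
Lemma~\ref{lem:key}(b) is the standard rectangle property (see \cite{BJKS04}), and a version of it
is \cite[Claim 3.1]{BGLWWZ24}. The random set $A$ and the averaging over it are taken from
\cite[Section 5]{BGLWWZ24}. Gronemeier \cite{Gro09} analyzed transcripts through their product
structure and KL divergence, and inequalities in the spirit of our Lemma~\ref{lem:local} appear in
\cite{KPW21,BGMNW16,GHPS26}.

Our contribution is the choice of weights together with two short arguments. The residue-class
argument replaces the one-pass simulation of \cite{BGLWWZ24}, its approximate counter, and the
theorem of \cite{BGW20}. Inequality~\eqref{eq:scalar} replaces the reductions to
\textsf{MostlyEq} and AND, and the lower bound for AND.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:key} proves Lemma~\ref{lem:key}.
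Theorem~\ref{thm:coin} is proved in Section~\ref{sec:single} and Theorem~\ref{thm:needle} in
Section~\ref{sec:needle}. The appendix is needed only for the extensions in
Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\|Z\|=(\E Z^2)^{1/2}$ for a real random variable $Z$.

\paragraph{Information theory.}
Entropy, mutual information and KL divergence are in nats. Besides the chain rule and data
processing, we use three textbook facts \cite{CT06}.
\begin{enumerate}
\item If $X$ is independent of $Z$, then $\I(X;Y,Z)=\I(X;Y\mid Z)$.
\item $\I(X;T)$ is the expectation, over $T$, of the KL divergence of the conditional law of $X$
from its unconditional law.
\item (Pinsker) The total variation distance satisfies $\TV(P,Q)^2\le\frac12\KL(P\|Q)$.
\end{enumerate}

\paragraph{Multi-pass streaming algorithms.}
Let $\sfM_{(h,j)}\in\{0,1\}^s$, where $s\ge1$, be the state in pass $h\in[k]$ after $j$ items.
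Each pass starts where the previous one ended: $\sfM_{(h+1,0)}=\sfM_{(h,n)}$. The state
$\sfM_{(h,j)}$ is an arbitrary function of $h$, $j$, $\sfM_{(h,j-1)}$ and $X_j$. The output $O$ is
a function of $\sfM_{(k,n)}$. In this notation $C_j=(\sfM_{(1,j)},\dots,\sfM_{(k,j)})$ for
$0\le j\le n$.

In a randomized algorithm, the initial state, the transitions and the output may also depend on a
random string $R$ that is independent of the input and is not charged to the memory. The success
probability is an average over $R$. The advantage and $V$ are at most their averages over $R$, by
convexity. So it suffices to prove our memory bounds for deterministic algorithms, and we assume
determinism everywhere except in Theorem~\ref{thm:info}.

\section{Properties of the Weights and Transcripts}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(a) By the chain rule,
\[
\sum_{i=1}^jw(i,j)=\I(X_{\le j};C_j\mid X_{>j})\le\Ent(C_j)\le ks .
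\]

(b) Let $0=a_0<\dots<a_b=n$ be the elements of $\{0,n\}\cup\{i-1:i\in A\}$. They divide the stream
into $b$ pieces. Fix a value $\tau=(c_0,\dots,c_b)$ that $T_A=(C_{a_0},\dots,C_{a_b})$ takes with
positive probability. Let $E_u$ be the event that, for every $h\in[k]$, the transitions of pass $h$
on the $u$-th piece lead from the state $c_{u-1}(h)$ to the state $c_u(h)$. Then
\begin{equation}\label{eq:rect}
\{T_A=\tau\}=E_1\cap\dots\cap E_b .
\end{equation}
The inclusion $\subseteq$ is clear. For the converse, note that $\tau$ occurs on some input, so
$c_0(1)$ is the initial state and $c_0(h+1)=c_b(h)$ for $h<k$. Hence, if all the $E_u$ hold, the
run visits the states listed in $\tau$, piece after piece and pass after pass.

The pieces are independent and $E_u$ depends only on the $u$-th piece. So they remain independent
after conditioning on \eqref{eq:rect}. Each piece contains at most one element of $A$.

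(c) Let $j=e_A(i)$. From $C_j$ and $X_{>j}$ we can finish all $k$ passes and obtain
$C_j,\dots,C_n$. From $C_n$ we obtain $C_0$, because the initial state is fixed and every later
pass starts where the previous one ended. From $C_0$ and $X_{<i}$ we obtain $C_0,\dots,C_{i-1}$.
No cut lies strictly between $i-1$ and $j$, so $T_A$ is a function of $(C_j,X_{<i},X_{>j})$. Since
$X_i$ is independent of $(X_{<i},X_{>j})$,
\[
\I(X_i;T_A)\le\I(X_i;C_j,X_{<i},X_{>j})=w(i,j).\qedhere
\]
\end{proof}

\section{Multi-Pass Lower Bound for the Coin Problem}\label{sec:coin}

In this section the items are independent uniform signs, and $S_A:=\sum_{i\in A}X_i$.

\subsection{Lower Bound for a Single Coin}\label{sec:single}

We need one bound on what the output reveals about a partial sum, and one routine estimate
(compare \cite[Claim 6]{BGW20}).

\begin{lemma}\label{lem:var}
For every $A\subseteq[n]$, we have $\|\E[S_A\mid O]\|^2\le2\sum_{i\in A}\I(X_i;T_A)$.
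\end{lemma}

\begin{claim}\label{cl:maj}
If $F\in\{-1,1\}$ is a function of $O$ and $\Pr[FS<0]\le\gamma$, then
$\sqrt V\ge(1/\sqrt3-2\sqrt\gamma)\sqrt n$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:coin}]
Fix $r\in[n]$, and split $[n]$ into its residue classes $A_1,\dots,A_r$ modulo $r$. By
Cauchy--Schwarz and Lemma~\ref{lem:var},
\begin{equation}\label{eq:scale}
V=\Bigl\|\sum_{a=1}^r\E[S_{A_a}\mid O]\Bigr\|^2
\le r\sum_{a=1}^r\|\E[S_{A_a}\mid O]\|^2
\le 2r\sum_{a=1}^r\sum_{i\in A_a}\I(X_i;T_{A_a}).
\end{equation}
For $i\in A_a$ we have $e_{A_a}(i)=\min\{i+r-1,n\}$. Apply Lemma~\ref{lem:key}(c), divide by $r$,
and sum over $r\in[n]$:
\begin{equation}\label{eq:sum}
V\ln n\le\sum_{r=1}^n\frac Vr
\le2\sum_{r=1}^n\sum_{i=1}^nw\bigl(i,\min\{i+r-1,n\}\bigr)\le4ksn .
\end{equation}
For the last step, note that each $w(i,j)$ with $j<n$ occurs once in the double sum, and each
$w(i,n)$ occurs at most $n$ times. By Lemma~\ref{lem:key}(a), the double sum is therefore at most
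$(n-1)ks+nks$.

If the output is the majority with probability at least $0.99$, then Claim~\ref{cl:maj} gives
$V\ge(1/\sqrt3-0.2)^2n\ge n/9$. Hence $ks\ge\frac1{36}\ln n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $g_i=\E[X_i\mid T_A]$. By Lemma~\ref{lem:key}(b),
$\Var(S_A\mid T_A)=\sum_{i\in A}(1-g_i^2)$. Also $\E S_A^2=|A|$. Since $T_A$ determines $O$,
Jensen's inequality gives
\[
\|\E[S_A\mid O]\|^2\le\|\E[S_A\mid T_A]\|^2=|A|-\E\,\Var(S_A\mid T_A)=\sum_{i\in A}\E g_i^2 .
\]
The law of $X_i$ given $T_A$ is at total variation distance $|g_i|/2$ from uniform. So Pinsker's
inequality gives $\E g_i^2\le2\,\I(X_i;T_A)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:maj}]
We have $\E S^2=n$ and $\E S^4\le3n^2$. H\"older's inequality
$\E S^2\le(\E|S|)^{2/3}(\E S^4)^{1/3}$ then gives $\E|S|\ge\sqrt{n/3}$. Using Cauchy--Schwarz
twice,
\[
\sqrt V\ge\E\bigl[F\cdot\E[S\mid O]\bigr]=\E[FS]
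=\E|S|-2\,\E\bigl[|S|\one_{FS<0}\bigr]\ge\sqrt{n/3}-2\sqrt{\gamma n}.\qedhere
\]
\end{proof}

\subsection{Information Cost and Multiple Copies}\label{sec:ext}

In \cite{BGLWWZ24} the coin bound is also stated in terms of the information cost
\[
\micc:=\sum_{1\le i\le j\le n}\I(X_i;C_j\mid C_0,C_{i-1}).
\]
Here the memory is unrestricted and the algorithm uses \emph{private randomness}: the initial state
is independent of the input, each step uses fresh independent coins, and $O=\sfM_{(k,n)}$.

\begin{theorem}\label{thm:info}
Every $k$-pass algorithm with private randomness satisfies
\[
\tfrac14V\ln n\le\micc+\sqrt n\,\Ent(C_0)+n .
\]
\end{theorem}

Suppose that $k\le n^{1/4}$ and that each pass starts in a state of entropy at most $n^{1/4}$. Then
$\Ent(C_0)\le\sqrt n$. So $\micc\le\frac\varepsilon8n\ln n$ implies
$V\le\frac\varepsilon2n+8n/\ln n$, which is at most $\varepsilon n$ for fixed $\varepsilon>0$ and
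large $n$. This is \cite[Theorem 4.2]{BGLWWZ24}, with the explicit constants
$\delta=\varepsilon/8$ and $\lambda=1/4$ in the notation of that theorem.

The next result is the direct sum theorem \cite[Theorem 1.4]{BGLWWZ24} for the round-robin order,
without its restrictions on the numbers of passes and copies.

\begin{theorem}\label{thm:direct}
Let $m$ independent streams of $n\ge2$ uniform bits be interleaved in round-robin order. Suppose
that from the final state of a randomized $k$-pass algorithm with $s$ bits of memory, the majority
of a uniformly chosen stream can be recovered with probability at least $0.99$. Then
$s\ge\frac{m\ln n}{36k}$.
\end{theorem}

Both proofs are small changes to the proof of Theorem~\ref{thm:coin}, and are given in
Appendix~\ref{app}.

\section{Multi-Pass Lower Bound for the Needle Problem}\label{sec:needle}

In this section all weights and mutual informations are computed under $\D_0$. For
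$A\subseteq[n]$ and $\alpha\in[t]$, let $\D^{A,\alpha}$ be obtained from $\D_0$ by overwriting
each item in $A$ by $\alpha$ independently with probability $1/2$. Let $\D^A$ be the average of
$\D^{A,\alpha}$ over a uniform $\alpha$, and let $\delta_A$ be the advantage of the algorithm in
distinguishing $\D_0$ from $\D^A$.

\begin{lemma}\label{lem:local}
For every $A\subseteq[n]$, we have $\delta_A^2\le\frac18\sum_{i\in A}\I(X_i;T_A)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:needle}}

If $p>1/2$, then $ksp^2n>1/4$ and there is nothing to prove. Otherwise, let $A$ contain each
position independently with probability $2p$. Then $\D_1$ is the average of $\D^A$, so
$\delta^2\le\E_A\delta_A^2$. If $|A|\le1$, then $\D^A=\D_0$ and $\delta_A=0$. Hence
Lemmas~\ref{lem:local} and~\ref{lem:key}(c) give
\[
8\delta^2\le\sum_{1\le i\le j\le n}w(i,j)\cdot\Pr\bigl[\,|A|\ge2,\ i\in A,\ e_A(i)=j\,\bigr].
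\]
For $j<n$, the event requires both $i$ and $j+1$ to lie in $A$, so its probability is at most
$4p^2$. For $j=n$, it requires $i$ and some other position to lie in $A$, so its probability is at
most $4p^2n$. By Lemma~\ref{lem:key}(a),
\[
8\delta^2\le4p^2(n-1)\,ks+4p^2n\,ks\le8ksp^2n .
\]
Thus $ksp^2n\ge\delta^2$ in this case. \qed

\subsection{Proof of Lemma~\ref{lem:local}}

Let $P$ and $P_\alpha$ be the laws of $T_A$ under $\D_0$ and $\D^{A,\alpha}$. For $\tau$ in the
support of $P$, put
\[
q_i=q_i(\alpha,\tau):=t\cdot\Pr_{\D_0}[X_i=\alpha\mid T_A=\tau].
\]
The density of $\D^{A,\alpha}$ with respect to $\D_0$ is
$\prod_{i\in A}\frac12(1+t\one_{X_i=\alpha})$. So Lemma~\ref{lem:key}(b) gives
\begin{equation}\label{eq:lr}
\frac{P_\alpha(\tau)}{P(\tau)}
=\E_{\D_0}\Bigl[\,\prod_{i\in A}\frac{1+t\one_{X_i=\alpha}}2\Bigm|T_A=\tau\Bigr]
=\prod_{i\in A}\frac{1+q_i}2 .
\end{equation}
Next, for every $q\ge0$ (with $0\ln0=0$),
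\begin{equation}\label{eq:scalar}
\ln\frac2{1+q}\le\frac14\,q\ln q-\frac34\,(q-1).
\end{equation}
Indeed, the right side minus the left side has value $0$ and derivative $0$ at $q=1$, and its
second derivative is $\frac1{4q}-\frac1{(1+q)^2}\ge0$.

Now let $\alpha$ be uniform, and let $\tau\sim P$ be independent of $\alpha$. By the definition of
$q_i$ we have $\E q_i=1$ and $\E[q_i\ln q_i]=\I(X_i;T_A)$. Therefore \eqref{eq:lr} and
\eqref{eq:scalar} give
\[
\E_\alpha\KL(P\|P_\alpha)=\sum_{i\in A}\E\ln\frac2{1+q_i}\le\frac14\sum_{i\in A}\I(X_i;T_A).
\]
Since $T_A$ determines the output, $\delta_A\le\E_\alpha\TV(P,P_\alpha)$. By Jensen's and
Pinsker's inequalities, $\delta_A^2\le\frac12\E_\alpha\KL(P\|P_\alpha)$, and the lemma follows.
\qed

\appendix

\section{Omitted Proofs in Section~\ref{sec:ext}}\label{app}

\subsection{Proof of Theorem~\ref{thm:info}}

Attach to each item the coins used at its position in all $k$ passes, so that a piece consists of
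items and their coins. The identity \eqref{eq:rect} still holds once we add to its right side the
event $\{\sfM_{(1,0)}=c_0(1)\}$, which is independent of all the pieces. So
Lemma~\ref{lem:key}(b) still holds. Hence so do Lemma~\ref{lem:var} and \eqref{eq:scale}, which
use no other part of Lemma~\ref{lem:key}.

The same identity shows that, given $T_A=\tau$, the $u$-th piece is distributed as if conditioned
on $E_u$ alone. The event $E_u$ depends on $\tau$ only through $c_{u-1}$ and $c_u$. Thus, for
$i\in A$ and $j=e_A(i)$,
\begin{equation}\label{eq:private}
\I(X_i;T_A)=\I(X_i;C_{i-1},C_j)\le\I(X_i;C_0,C_{i-1})+\I(X_i;C_j\mid C_0,C_{i-1}).
\end{equation}
We bound the first term as in the proof of \cite[Claim 4.8]{BGLWWZ24}. Let $R$ consist of all the
coins. Since $C_{i-1}$ is a function of $(C_0,X_{<i},R)$, and $X_i$ is independent of
$(X_{<i},R)$,
\[
\sum_{i=1}^n\I(X_i;C_0,C_{i-1})\le\sum_{i=1}^n\I(X_i;C_0\mid X_{<i},R)\le\Ent(C_0).
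\]
In \eqref{eq:scale}, use \eqref{eq:private} for $i\le n-r+1$, and bound each of the other $r-1$
terms by $\Ent(X_i)\le1$. This gives
\[
\frac V{2r}\le\sum_{i=1}^{n-r+1}\I(X_i;C_{i+r-1}\mid C_0,C_{i-1})+\Ent(C_0)+r .
\]
Sum over $1\le r\le\sqrt n$. The left side is at least $\frac14V\ln n$. Each term of $\micc$
occurs at most once on the right, so the right side is at most $\micc+\sqrt n\,\Ent(C_0)+n$. \qed

\subsection{Proof of Theorem~\ref{thm:direct}}

Fix the randomness, and let $O$ be the final state. The stream has length $N=mn$. For $c\in[m]$,
let $J_c$ be the set of positions congruent to $c$ modulo $m$, and let
$V_c=\|\E[S_{J_c}\mid O]\|^2$. The weight $w(i,j)=\I(X_i;C_j,X_{<i},X_{>j})$ is nonincreasing in
$j$, because $(C_j,X_{>j})$ determines $(C_{j+1},X_{>j+1})$.

Fix $r\in[N]$ and let $u=\lceil r/m\rceil$. Split $J_c$ into $u$ residue classes modulo $mu$. In
each class $A$ we have $e_A(i)\ge\min\{i+r-1,N\}$. As in \eqref{eq:scale}, Lemmas~\ref{lem:var}
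and~\ref{lem:key}(c), together with monotonicity, give
\[
\frac{V_c}u\le2\sum_{i\in J_c}w\bigl(i,\min\{i+r-1,N\}\bigr).
\]
Sum over $c\in[m]$ and $r\in[N]$. Every $u\in[n]$ arises from exactly $m$ values of $r$, and the
right side is at most $4ksN$ as in \eqref{eq:sum}. Hence $\sum_cV_c\le4ksn/\ln n$.

Let $\gamma_c$ be the error probability on stream $c$. The average of $\gamma_c$ is at most $0.01$,
so the average of $\sqrt{\gamma_c}$ is at most $0.1$. By Claim~\ref{cl:maj}, the average of
$\sqrt{V_c}$ is at least $\sqrt n/3$. Therefore $\sum_cV_c\ge mn/9$, and
$ks\ge\frac m{36}\ln n$. \qed

\end{document}
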